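# *Arbitrary Sequences of Precession Steps of the Resonant Swinging Spring*

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the averaged theory of the swinging spring at 1:1:2 resonance, the swing plane turns through the same angle after every horizontal excursion. We prove that the unaveraged cubic equations behave differently at every sufficiently small energy. Near the vertical mode there are motions whose steps obey a discrete law, in which the sine of the step is a geometric function of the number of vertical bounces. The permitted steps occur in every order. Consequently, any infinite sequence of steps is performed, to a prescribed accuracy, by a motion of small energy. The main ingredient is a proof that the separatrices of the vertical mode split, obtained from the stationarity of an action in the Borel plane.

PACS numbers: 05.45.-a, 45.20.Jj, 02.30.Hq

Keywords: Elastic pendulum, Nonlinear resonance, Precession, Separatrix splitting, Symbolic dynamics.

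## 1 Introduction

### 1.1 The problem, the method and the results

A mass on a spring whose bouncing frequency is twice its swinging frequency alternates between bouncing and swinging, and each swing takes a new direction. Holm and Lynch (2002) averaged the cubic Lagrangian of this system and found a formula for the rotation of the swing plane. Their averaged equations are integrable, so the step between successive swings is constant along each motion. We ask which sequences of steps occur in the equations before averaging, which they call the exact equations.

Let $E$ be the energy, $h$ the angular momentum and $\vartheta\in\mathbb R/\pi\mathbb Z$ the azimuth of the swing plane. Precise definitions are given in §2. We say that a motion *performs the steps $(\Delta_n)_{n\in\mathbb Z}$ within $\eta$* if its successive swings are time intervals $S_n$, $n\in\mathbb Z$, and
$$|\vartheta(t')-\vartheta(t)-\Delta_n|<\eta\qquad\text{for all } n,\ t\in S_{n-1},\ t'\in S_n .$$

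**Theorem 1.** *For every $\eta>0$ there is $E_\eta>0$ with the following property. If $0<E<E_\eta$, then every sequence in $\mathbb R/\pi\mathbb Z$ is performed within $\eta$ by a solution of the exact equations with energy $E$ and $h\ne0$.*

This follows from a precession law that holds to arbitrary accuracy at a fixed energy. Put $\varepsilon=\sqrt{2E}$. The vertical mode has Floquet multipliers $-\Lambda^{\pm1}$, where $\Lambda=1+\pi\varepsilon/8+O(\varepsilon^2)$.

**Theorem 2.** *For every sufficiently small $E>0$ there is a constant $\kappa\neq0$ with the following property. Fix $c\in(0,1)$, an integer $K\ge0$ and $\eta>0$. Let $M$ be a sufficiently large integer, and put $h=\kappa c\Lambda^{-M}$. Then every sequence of angles $\Delta_n\in(0,\pi)$ with*
$$\sin\Delta_n=\frac{h}{\kappa}\,\Lambda^{m_n},\qquad m_n\in\{M-K,\dots,M\},\tag{1.1}$$
*is performed within $\eta$ by a solution with energy $E$ and angular momentum $h$. Here $m_n$ is the number of bounces made in a fixed neighborhood of the vertical mode before the $n$-th swing. For a periodic sequence, the solution can be chosen periodic up to a rotation.*

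Both statements rest on a fact about planar motion.

**Theorem 3.** *For every sufficiently small $E>0$, the stable and unstable manifolds of the vertical mode in the planar system cross each other along a homoclinic orbit.*

Theorem 3 is proved by contradiction. In §3 we show that, if the manifolds coincided for a sequence of energies tending to zero, a certain formal series would diverge only mildly. In §4 we show that an action associated with the series would then vanish. Its value on a Taylor polynomial is $-39.1$, and the remainder can change this by less than $19$. The calculation is finite rational arithmetic, carried out by hand and tabulated below. Theorems 1 and 2 are deduced in §5.

### 1.2 Earlier work on the problem

The planar resonance was analyzed by Vitt and Gorelik (1933). After the work of Holm and Lynch, the step was identified by Dullin, Giacobbe and Cushman (2004) as a rotation number of the averaged system. They showed that near the vertical mode it is approximately the argument of a complex number formed from the integrals. Lynch and Houghton (2004) expressed it exactly by elliptic integrals. Experiments were reported by Fitch *et al.* (2009) and by Petrov and Vanovskiy (2018). The formulas in these studies belong to integrable approximations, in which the step is constant along a motion.

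Chaos in the planar spring has a large numerical literature; see Tarigo *et al.* (2026). Maciejewski, Przybylska and Weil (2004) proved non-integrability results by differential Galois theory. We know of no earlier proof of separatrix splitting for the resonant spring at arbitrarily small energy.

The difficulty is that the splitting is exponentially small (Neishtadt, 1984). In Lazutkin's approach it is governed by a Stokes constant of a parameter-free equation (Gelfreich and Lazutkin, 2001), and we use that idea. Such constants have been shown to be nonzero by sign arguments for Borel transforms (Gelfreich and Sauzin, 2001), or with computer assistance (Baldomá *et al.*, 2022, 2023). Our equations have mixed signs, and we use a variational estimate instead. That a topological crossing suffices for symbolic dynamics is familiar from Burns and Weiss (1995).

## 2 Equations of motion

### 2.1 Swings and their azimuth

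We take equations (2.2)–(2.4) of Holm and Lynch with $\omega_Z=2\omega_R$. Time is measured in units of $1/\omega_R$ and length in units of $\omega_R^2/\lambda$. With $w=x+iy$, the equations become
$$\ddot w+w=zw,\qquad \ddot z+4z=\tfrac12|w|^2 .\tag{2.1}$$
They conserve
$$E=\tfrac12\big(|\dot w|^2+\dot z^2+|w|^2+4z^2-|w|^2z\big),\qquad h=\Im(\bar w\dot w).$$
The vertical mode is $w=0$, $z=\frac\varepsilon2\cos2t$.

The major axis of the instantaneous ellipse has azimuth
$$\vartheta=\tfrac12\arg(w^2+\dot w^2)\pmod\pi .$$
A *swing* is a maximal time interval on which the horizontal energy $\frac12(|w|^2+|\dot w|^2)$ exceeds $E/4$, provided that it exceeds $3E/4$ somewhere in the interval. The two thresholds prevent fast ripples from being counted as swings.

### 2.2 The return map for planar motion

Take $y=0$. On the section $x=0$ we use the coordinates $z$ and $u=\dot z$. The velocity $v=\dot x$ there satisfies $v^2=\varepsilon^2-u^2-4z^2$. Writing $x=v\xi$ gives
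$$\ddot\xi+\xi=z\xi,\qquad\ddot z+4z=\tfrac12v^2\xi^2,\qquad \xi(0)=0,\quad\dot\xi(0)=1 .$$
This problem depends holomorphically on $(z,u,\varepsilon)$ near $0\in\mathbb C^3$. So do the zero $T$ of $\xi$ near $\pi$ and the return map $\Phi(z,u)=(z(T),\dot z(T))$.

Let $O_k$ denote terms of degree at least $k$ in $(z,u,\varepsilon)$. Variation of constants gives
$$T=\pi-\tfrac\pi4z+O_2,\qquad\dot\xi(T)=-1-\tfrac\pi8u+O_2,\tag{2.2}$$
$$\Phi(z,u)=(z,u)+\tfrac\pi8\big(-2zu,\ u^2+12z^2-\varepsilon^2\big)+O_3 .\tag{2.3}$$
The map multiplies $v^2$ by $\dot\xi(T)^2$. Time reversal shows that $R(z,u)=(z,-u)$ conjugates $\Phi$ to $\Phi^{-1}$.

For small $\rho\ge\varepsilon$, set $(z,u)=\rho(Z,U)$ and $\nu=\varepsilon/\rho$. Up to $O(\rho^2)$, the map (2.3) is an Euler step of length $\pi\rho/8$ for
$$Z'=-2ZU,\qquad U'=U^2+12Z^2-\nu^2 .\tag{2.4}$$
This flow conserves $I=Z(U^2+4Z^2-\nu^2)$. For bounded $\tau$, the iterate $\Phi^{\lfloor8\tau/\pi\rho\rfloor}$ differs from the time-$\tau$ flow by $O(\rho)$. The estimate is uniform in $\nu$ and on compact sets of complex initial points for which the flow exists.

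## 3 Geometry of the separatrices

### 3.1 A homoclinic orbit

Take $\rho=\varepsilon$. The flow (2.4) has a saddle at $(0,1)$, whose unstable manifold lies on $Z=0$. Hence $\Phi$ has a saddle $p$ within $O(\varepsilon)$ of this point.

At $p$ we have $\dot\xi(T)^2\ne1$, so $v=0$. Thus $p$ lies on the vertical mode and $T=\pi$. The function $\xi$ is then a Floquet solution, and (2.2) gives the multiplier $-\Lambda$ stated in §1.

Apply the unstable manifold theorem to an iterate of order $1/\varepsilon$ (compare Fontich and Simó, 1990). It shows that $W^u(p)$ is locally a holomorphic graph $Z=O(\varepsilon)$ over a fixed disc about $U=1$. The backward flow of $U'=U^2-1$ carries the half-disc $\{|U|\le10,\ \Re U\ge0\}$ into that disc in a fixed time. Therefore $W^u(p)$ contains a graph
$$z=g(u),\qquad g=O(\varepsilon^2),$$
over a convex neighborhood of $\{|u|\le10\varepsilon,\ \Re u\ge0\}$.

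By reversibility, $W^s(Rp)$ contains the graph $z=g(-u)$. The two graphs meet at $u=0$, which gives a planar orbit homoclinic to the vertical mode. Along it the horizontal energy is $E[\operatorname{sech}^2(\varepsilon t/8)+o(1)]$, uniformly in $t$. So it contains exactly one swing.

The function $g(u)-g(-u)$ is odd and real analytic. Unless it vanishes identically, it changes sign at an isolated zero, and this is the crossing asserted in Theorem 3. For the rest of §3 and in §4 we therefore assume:

> **(H)** The function $g$ is even for a sequence of values $\varepsilon\to0$.

### 3.2 An invariant curve at zero energy

For these values of $\varepsilon$ the two graphs join. They form an invariant graph over $|u|<10\varepsilon$, on which $g=O(\varepsilon^2)$. We extend it to a disc of fixed size.

Suppose that $g$ is holomorphic, with $|g|\le K_1\rho^2$, on $|u|<\rho$. Here $\rho\ge10\varepsilon$, and $\rho$ and $K_1\rho$ are below a small absolute constant. On $Z=0$, the flow (2.4) at the times given by $\tanh(\nu\tau)=\pm\nu/2$ is
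$$M_\pm(U)=\frac{U\mp\nu^2/2}{1\mp U/2},\qquad M_+^{-1}=M_- .$$
For $|U|\le1.1$ and $\Re U\ge0$ we have
$$|M_-(U)|\le\frac{|U|+0.005}{\sqrt{1+|U|^2/4}}<0.97 ,$$
and there is a symmetric estimate for $\Re U\le0$. So the two discs $M_\pm(\{|U|<0.98\})$ cover $|U|\le1.1$.

By Rouché's theorem, the images of our graph under the corresponding iterates of $\Phi$ contain graphs over these discs. By invariance, both agree with $g$ near $0$. Since the intersection of the discs is connected, they extend $g$ to $|u|\le1.1\rho$.

A point of the extended graph with $|U|=1.1$ comes from a point with $|U|<1$ and $|Z|\le K_1\rho$. On the way, $I$ changes by at most $C_1\rho$, where $C_1$ is an absolute constant. Hence
$$1.19\,|Z|\le1.02\,K_1\rho+C_1\rho .$$
If $K_1\ge6C_1$, the maximum principle gives $|g|\le K_1\rho^2$ on the larger disc.

We fix $K_1$ large and repeat this step until $\rho$ reaches a fixed size. On the resulting disc, $g=O(|u|^2+\varepsilon^2)$. Montel's theorem now yields an even holomorphic function $g_0(u)=O(u^2)$ whose graph is invariant under $\Phi$ at $\varepsilon=0$.

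### 3.3 The modulation series

On this curve we use the coordinate $s=-8/u$. The map acts as $s\mapsto s+\pi+b/s+O(s^{-2})$. Since $s\mapsto-s$ conjugates it to its inverse, $b=0$.

Such a germ has Fatou coordinates (Milnor, 2006, §10; Voronin, 1981). That is, there are holomorphic parametrizations $\gamma^\pm(s)$ of the curve, on sectors $|\arg(\pm s-R_0)|<3\pi/4$, such that $\Phi\gamma^\pm(s)=\gamma^\pm(s+\pi)$. The $s$-coordinate of $\gamma^\pm(s)$ is $s+O(1/s)$.

By (2.2), $T-\pi=O(s^{-2})$ on the curve. The sums
$$\psi^-(s)=\sum_{k\ge1}\big[\pi-T(\gamma^-(s-k\pi))\big],\qquad\psi^+(s)=-\sum_{k\ge0}\big[\pi-T(\gamma^+(s+k\pi))\big]$$
are therefore $O(1/s)$. Both satisfy $\psi(s+\pi)=\psi(s)+\pi-T(\gamma(s))$.

Regard $\gamma^\pm$ as points of the complex planar phase space, with $x=0$ and $v=-iu(1+4z^2/u^2)^{1/2}$. With $\varphi^t$ the flow, define
$$\Xi^\pm(\tfrac\pi2+t,\ s+t)=\varphi^{\,t+\psi^\pm(s)}\big(\gamma^\pm(s)\big).$$
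The functions $\Xi^\pm(\theta,s)$ solve the planar equations with $d/dt$ replaced by $\partial_\theta+\partial_s$. Increasing $\theta$ by $\pi$ reverses $x$ and preserves $z$. The leading terms are
$$x=-\frac{8i\cos\theta}{s}+O(s^{-2}),\qquad z=\frac{4\sin2\theta}{s}+O(s^{-2}).\tag{3.1}$$

Near either end of the imaginary axis, $\gamma^+(s)=\gamma^-(s+\omega(s))$ for some function $\omega$. Both $\omega(s)$ and $\psi^-(s+\omega(s))-\psi^+(s)$ are holomorphic, have period $\pi$, and tend to zero. They are thus $O(e^{-2|\Im s|})$. It follows that on the imaginary axis
$$\Xi^+-\Xi^-=O\big(|s|^{-1}e^{-2|s|}\big),\tag{3.2}$$
uniformly for $|\Im\theta|\le1$.

Outside a large circle $|s|=R_1$, use $\Xi^+$ in the right half-plane and $\Xi^-$ in the left. Cauchy's formula represents this function by an integral over the circle, plus integrals of the jump (3.2) along two rays. Expanding the kernel gives an asymptotic series $\sum c_n(\theta)s^{-n-1}$ with
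$$|c_n|\le \text{const}\Big(R_1^n+\int_0^\infty t^{n-1}e^{-2t}dt\Big)=O\big(2^{-n}(n-1)!\big).$$

The series solves the equations formally. We write its components as
$$x=8\sum_{j,n}\frac{n!\,x_{j,n}\,e^{i(2j+1)\theta}}{(2is)^{n+1}},\qquad z=4\sum_{j,n}\frac{n!\,z_{j,n}\,e^{2ij\theta}}{(2is)^{n+1}} .$$
Analyticity in $\theta$ gives exponential decay in $j$, so
$$\sum_j(1+j^2)\big(|x_{j,n}|+|z_{j,n}|\big)=O(1/n).\tag{3.3}$$

Introduce the Borel transforms $x_j(q)=\sum_nx_{j,n}q^n$ and $z_j(q)=\sum_nz_{j,n}q^n$. Then $\partial_s$ becomes $-2iq$, and products become convolutions $(a*b)(q)=\int_0^qa(q')b(q-q')\,dq'$. The equations read
$$P_jx_j=\sum_{i+k=j}x_i*z_k,\qquad Q_jz_j=2\sum_{i+k=j-1}x_i*x_k,\tag{3.4}$$
where
$$P_j=(q-j)(j+1-q),\qquad Q_j=(q+1-j)(j+1-q).$$
By (3.1), $x_0(0)=x_{-1}(0)=z_1(0)=1$ and $z_{-1}(0)=-1$. All other components vanish at $0$. We shall show that no such solution satisfies (3.3).

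## 4 Divergence of the modulation series

### 4.1 The first coefficients

At order $n$, equations (3.4) determine every coefficient from those of lower order, except for those of $x_0,x_{-1},z_1,z_{-1}$. With $k=n+1$, these four solve a linear system whose homogeneous part is
$$kx_0=x_{-1}+z_1,\quad kx_{-1}=x_0-z_{-1},\quad kz_1=2x_0,\quad kz_{-1}=-2x_{-1}.$$
Its determinant is $(k^2-1)(k^2-4)$. The one free parameter, at $n=1$, corresponds to multiplying the solution by a factor $e^{cq}$, which preserves (3.3).

We fix this factor by requiring $x_{-1,1}=-x_{0,1}$. Write $\tilde a(q)=a(-q)$. Uniqueness then gives the symmetry $x_{-1-j}=\tilde x_j$, $z_{-j}=-\tilde z_j$.

We name the main components and collect the rest:
$$A=x_0,\quad B=-x_1,\quad C=z_0,\quad F=z_1,\quad G=z_2,$$
$$X_n=\sum_{j\ge2}|x_{j,n}|,\qquad Y_n=\sum_{j\ge3}|z_{j,n}| .$$
The function $C$ is odd. Put $\delta a_n=a_n-a_{n-1}$ and $[a,b]=\sum_{i+k=n}a_ib_k/\binom ni$. The coefficients of $q^{n+1}$ in (3.4) give
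$$\begin{aligned}
(n+1)\,\delta A_n&=[\tilde A,F]+[A,C]+[B,\tilde F]-[\tilde B,G]+\cdots\\
(n+1)(2F_n-F_{n-1})&=2[A,A]-4[B,\tilde A]+\cdots\\
(n+1)(C_{n+1}-C_{n-1})&=4[A,\tilde A]+4[B,\tilde B]+\cdots\\
(n+1)(2\delta B_{n+1}-\delta B_n)&=[A,F]-[B,C]+[\tilde A,G]+\cdots\\
(n+1)(3\delta G_{n+1}-\delta G_n)&=4[A,B]+\cdots
\end{aligned}\tag{4.1}$$
The dots stand for the terms containing higher modes. Reading each letter as a sequence of absolute values, we can bound them, in order, by
$$[X,G+2Y],\quad4[X,B+X],\quad4[X,X],\quad[X,F+G+2Y]+[B,Y],\quad4[X,A+B+X].$$
With the same convention, summing (3.4) over the higher modes gives
$$\begin{aligned}
6(n+1)\big(X_{n+1}-\tfrac56X_n-\tfrac16X_{n-1}\big)&\le[B,F]+[A+B,\,G+2Y]+[X,\,C+2F+2G+3Y],\\
8(n+1)\big(Y_{n+1}-\tfrac56Y_n-\tfrac16Y_{n-1}\big)&\le2[B,B]+8[X,A+B+X].
\end{aligned}\tag{4.2}$$

All coefficients are rational. For example, $A_1=F_1=13/4$, $A_2=357/32$, $F_2=313/32$ and $C_3=637/24$. Table 1 lists rounded values.

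**Table 1.** Coefficients of $q^n$. The absolute values of the unlisted modes with $j\geq 0$ sum to less than $0.04$ for $n\le7$, and to less than $0.2$ for $n=8,9$.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $A$ | 1 | 3.25 | 11.16 | 22.60 | 47.41 | 75.67 | 124.54 | 172.59 | 246.2 | |
| $F$ | 1 | 3.25 | 9.78 | 18.81 | 34.52 | 50.49 | 72.19 | 89.28 | 110.1 | |
| $B$ | 0 | 0.5 | 2.38 | 7.56 | 17.94 | 35.92 | 62.75 | 99.64 | 146.4 | 202.9 |
| $C$ | 0 | 4 | 0 | 26.54 | 0 | 88.85 | 0 | 208.23 | 0 | 392.9 |
| $G$ | 0 | 0 | 0.33 | 1.84 | 6.30 | 16.01 | 33.74 | 61.79 | 101.9 | 154.9 |
| $x_2$ | 0 | 0 | 0.04 | 0.19 | 0.55 | 1.15 | 1.97 | 2.88 | 3.7 | 4.3 |
| $z_3$ | 0 | 0 | 0 | −0.02 | −0.09 | −0.29 | −0.65 | −1.21 | −1.9 | −2.7 |

Split the solution as $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ is its Taylor polynomial of degree 7, including all modes. Let $e_j$ and $f_j$ be the residuals, left side minus right side, of the two equations (3.4) at $\Gamma_0$. They contain only the powers $q^8,\dots,q^{15}$, and they satisfy $e_{-1-j}=\tilde e_j$ and $f_{-j}=-\tilde f_j$.

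**Table 2.** Coefficients of $q^m$ in the residuals. In every column, $\sum_{j\ge3}|e_j|<1.5$ and $\sum_{j\ge4}|f_j|<0.5$.

| $m$ | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|
| $e_0$ | 0 | −190.4 | −13.9 | −6.6 | −4.5 | −2.0 | −1.1 | −0.3 |
| $e_1$ | −292.8 | 83.9 | −12.8 | −3.7 | −3.1 | −0.3 | −0.5 | 0.3 |
| $e_2$ | 22.3 | 2.2 | 2.7 | 1.2 | 0.4 | 0.0 | 0.0 | 0.0 |
| $f_0$ | 0 | −174.1 | 0 | 14.0 | 0 | 6.5 | 0 | 3.1 |
| $f_1$ | 0 | −175.8 | −39.5 | −31.9 | −13.6 | −10.4 | −3.3 | −2.5 |
| $f_2$ | 305.8 | −6.6 | 37.6 | 23.9 | 14.5 | 8.0 | 3.9 | 1.4 |
| $f_3$ | −15.4 | −8.5 | −8.0 | −5.9 | −3.9 | −2.3 | −1.2 | −0.4 |

### 4.2 A bound for the remainder

Let $W_n=\binom{n+6}6\big/\binom{14}6$, so that $W_8=1$ and $W_9=5/3$. We claim that
$$|a_n|\le a^*W_n\qquad(n\ge8)\tag{4.3}$$
for each of the seven sequences, with the constants $a^*$ shown below.

| $a$ | $A$ | $F$ | $C$ | $B$ | $G$ | $X$ | $Y$ |
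|---|---|---|---|---|---|---|---|
| $a^*$ | 400 | 280 | 460 | 250 | 160 | 20 | 8 |
| $\tau_a$ | 1.35 | 1.35 | 0.31 | 0.07 | 0.01 | 0.001 | 0.001 |

We prove this by induction, together with $|\delta B_n|\le250\,\delta W_n$ and $|\delta G_n|\le160\,\delta W_n$ for $n\ge9$. Table 1 supplies the starting cases.

First consider a bracket. For $i+k=n$ we have $W_i/\binom nk=W_n/\binom{n+6}k$. If $i\ge8$, this is at most $W_n/\binom{14+k}k$. Also, for $n\ge16$,
$$\sum_{\substack{i+k=n\\ i,k\ge8}}\frac{W_iW_k}{\binom ni}\le\frac{n-15}{\binom{n+6}8}\,W_n<5\times10^{-6}\,W_n .\tag{4.4}$$
The constants $\tau_a$ above satisfy
$$\tau_a\ge\sum_{k=0}^7\frac{|a_k|}{\binom{14+k}k}+2.5\times10^{-6}a^* .$$
Hence, given (4.3) up to index $n$, the terms of $[a,b]$ with an index at least 8 have absolute sum at most
$$(a^*\tau_b+b^*\tau_a)\,W_n .\tag{4.5}$$
For $n\ge9$, the terms with both indices at most 7 add up, in each equation, to $-(n+1)$ times the residual coefficient with $m=n+1$.

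We use parity in the equation for $A$. Since $C$ is odd, the term $C^*\tau_A$ in (4.5) may be replaced by $0.26\,C^*$ for even $n$, and by $1.10\,C^*$ for odd $n$. For odd $n$, we also move the term $-A_n$ of $[\tilde A,F]$ to the left side.

Table 3 records the result. The column "products" comes from (4.5) and includes the higher modes. The column "residual" comes from Table 2. The last column is the left side of (4.1) or (4.2), evaluated on the majorant $a^*W$.

**Table 3.** The induction step for $n\ge9$, in units of $W_n$.

| Equation | Products | Residual | Left side on the majorant |
|---|---|---|---|
| $A$, $n$ even | 1533 | 28 | $400\cdot\frac{6(n+1)}{n+6}\ge1650$ |
| $A$, $n$ odd | 1520 | 84 | $400\big(1+\frac{6(n+1)}{n+6}\big)\ge2000$ |
| $F$ | 3629 | 238 | $280\cdot\frac{(n+1)(n+12)}{n+6}\ge3920$ |
| $C$, $n$ even | 4461 | 58 | $460\cdot\frac{12n+42}{n+6}\ge4650$ |
| $B$ | 1277 | 78 | $250\big(12-\frac{6(n+1)}{n+6}\big)\ge1500$ |
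| $G$ | 1579 | 226 | $160\big(18-\frac{6(n+1)}{n+6}\big)\ge1920$ |
| $X$ | 677 | 26 | $120\big(6+\frac{n+1}{n+6}\big)\ge800$ |
| $Y$ | 303 | 52 | $64\big(6+\frac{n+1}{n+6}\big)\ge426$ |

In every row, products plus residual is strictly less than the last entry.

Assume the claim for $A,F$ up to $n-1$ and for the other sequences up to $n$. The unknowns $A_n,F_n$ also occur on the right of their own equations, but only linearly. Let $\ell$ be the larger of $|A_n|/(400W_n)$ and $|F_n|/(280W_n)$. If $\ell>1$, all the bounds hold after multiplication by $\ell$, and the first three rows give $\ell<\ell$. So $\ell\le1$. The remaining rows then give the claim at $n+1$ for the other sequences. This proves (4.3).

### 4.3 The action in the Borel plane

For families of $x$-type and $z$-type, respectively, define the symmetric pairings
$$\langle a,b\rangle_x=\sum_j(a_j*b_{-j})(1),\qquad\langle a,b\rangle_z=\sum_j(a_j*b_{1-j})(1).$$
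Multiplication by $P$ is symmetric for the first, because $P_{-j}(1-q)=P_j(q)$. Likewise $Q$ is symmetric for the second. Set
$$\mathcal L(\Gamma)=2\langle x,Px\rangle_x+\tfrac12\langle z,Qz\rangle_z-2\mathcal T(\Gamma),\qquad\mathcal T(\Gamma)=\sum_{i+j+k=0}(x_i*x_j*z_k)(1).$$
Up to a constant factor, this is the first harmonic of the Lagrangian, Borel transformed and evaluated at $q=1$.

Its Euler–Lagrange equations are (3.4). In particular, its derivative at $\Gamma_0$ is
$$d\mathcal L_{\Gamma_0}(a,b)=4\langle a,e\rangle_x+\langle b,f\rangle_z .$$
Under (3.3), the components of $\Gamma$ have at most logarithmic growth at $q=1$, summably in $j$. So all these expressions converge absolutely.

Multiplying the argument of $\mathcal L$ by $e^{cq}$ multiplies its value by $e^c$. Differentiation at $c=0$ gives, for any argument,
$$\mathcal L(\Gamma)=d\mathcal L_\Gamma(q\Gamma).\tag{4.6}$$
Our solution is a critical point, so its action is zero.

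The cubic polynomial $t\mapsto\mathcal L(\Gamma_0+t\Gamma_1)$ therefore has a double zero at $t=1$. Its leading coefficient is $-2\mathcal T(\Gamma_1)$. This yields the identity
$$\mathcal L(\Gamma_0)=-\tfrac12\,d\mathcal L_{\Gamma_0}(\Gamma_1)-\mathcal T(\Gamma_1).\tag{4.7}$$

**The left side.** We apply (4.6) to $\Gamma_0$, using Tables 1 and 2 and
$$\int_0^1q^m(1-q)^{n+1}dq=\frac{m!\,(n+1)!}{(m+n+2)!}.$$
The contributions of the residuals are as follows.

| $e_0$ | $e_1$ | $e_{-1}$ | $e_{\pm2}$ | $f_0$ | $f_1$ | $f_2$ | $f_{-1}$ |
|---|---|---|---|---|---|---|---|
| −19.7 | −7.6 | −2.9 | −0.1 | −3.5 | −2.4 | −2.7 | −0.2 |

The other modes contribute less than $0.1$ in absolute value. The total is $-39.1$, so with ample allowance for rounding,
$$\mathcal L(\Gamma_0)<-38 .\tag{4.8}$$
As a check, the different formula $\mathcal L(\Gamma_0)=2\langle x,e\rangle_x+\frac12\langle z,Qz\rangle_z$, with $(x,z)=\Gamma_0$, gives $-117.2+78.1$.

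**The right side.** For $m\ge8$, a telescoping sum gives
$$\Omega_m:=\sum_{n\ge8}W_n\frac{m!\,n!}{(m+n+1)!}=\frac{m+9}{m-6}\cdot\frac{m!\,8!}{(m+9)!}.$$
Put $\|a\|=10^3\sum_m|a_m|\Omega_m$. From Table 2,
$$\|e_0\|<2.8,\quad\|e_1\|<12.7,\quad\sum_{j\ge2}\|e_j\|<1.1,$$
$$\|f_0\|<2.5,\quad\|f_1\|<2.8,\quad\|f_2\|<12.4,\quad\sum_{j\ge3}\|f_j\|<0.9 .$$
Pairing each residual and its reflection with the appropriate modes in (4.3), we obtain
$$\begin{aligned}
10^3\cdot\tfrac12\,|d\mathcal L_{\Gamma_0}(\Gamma_1)|\le{}&2\big[2.8(A^*+B^*)+12.7(A^*+X^*)+1.1(B^*+X^*)\big]\\
&+\tfrac12\big[2.5F^*+2.8(C^*+G^*)+12.4(F^*+Y^*)+0.9(G^*+Y^*)\big]<18000 .
\end{aligned}$$

It remains to bound the cubic term. Summed over all modes, the constants in (4.3) give $1340$ for $x$ and $1356$ for $z$. For $n\ge16$ we have $W_n\Omega_{n+1}/(n+1)<0.02\,n^{-4}$. With (4.4), this gives
$$|\mathcal T(\Gamma_1)|\le1340^2\cdot1356\cdot5\times10^{-6}\sum_{n\ge16}\frac{0.02}{n^4}<0.03 .$$

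The right side of (4.7) is thus smaller than $19$ in absolute value, which contradicts (4.8). Hypothesis (H) is false, and Theorem 3 is proved. ∎

## 5 Precession of the swing plane

### 5.1 The mechanism

Near the vertical mode, the horizontal motion is the sum of a decaying and a growing Floquet solution. The decaying part points along the last swing, and the growing part along the next. The cross product of their amplitudes is fixed by $h$. In the averaged system their scalar product is also conserved, so the angle between them never changes. In the exact system, the crossing of the separatrices allows the scalar product to be reset during each swing.

### 5.2 Coordinates near the vertical mode

We return to three dimensions and fix a small energy $E$. The section $\dot z=0$, $z>0$ near the vertical mode has coordinates $(w,\dot w)$. Its return map commutes with rotations and reflections of the horizontal plane, and has double eigenvalues $-\Lambda$ and $-\Lambda^{-1}$.

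We use the theorem of Belitskii (1978). It states that a smooth diffeomorphism is $C^1$-linearizable at a hyperbolic fixed point if its eigenvalues satisfy $|\lambda_i|\ne|\lambda_j\lambda_k|$ whenever $|\lambda_j|<1<|\lambda_k|$. The condition holds here. Averaging a conjugacy tangent to the identity over $O(2)$ makes it equivariant.

We obtain $C^1$ coordinates $(\alpha,\beta)\in\mathbb C^2$ in which the return map is
$$(\alpha,\beta)\mapsto(-\Lambda\alpha,\,-\Lambda^{-1}\beta).$$
Rotations act by a common phase, and real points represent planar motion. We take the coordinate neighborhood to be a product of discs, so small that no swing occurs during a return that starts in it.

The homoclinic orbit of §3.1 departs from a point $(r_0,0)$ and arrives at $\pm(0,s_0)$, with $r_0,s_0>0$. Following the flow near it defines a $C^1$ map
$$(r,b)\longmapsto e^{i\chi(r,b)}\big(a(r,b),\,s(r,b)\big).$$
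Here $r$ is real and near $r_0$, $b$ is complex and small, and $s>0$. For real $b$, the value $a$ is real and $\chi\equiv0\pmod\pi$. By Theorem 3, $a(r,0)$ has an isolated zero at $r_0$ and changes sign there.

At points $(a,s)$ near $(0,s_0)$, the angular momentum vanishes when $a$ is real. Hence
$$h=\mu(a,s)\,\Im a$$
with $\mu$ continuous. At $(0,s_0)$ the differential of $h=\Im(\bar w\dot w)$ is nonzero. It vanishes on the real directions and on the direction of rotation. Therefore $\mu(0,s_0)\ne0$, and $h$ is strictly monotone in $\Im a$ nearby. We set $\kappa=\mu(0,s_0)\,r_0$.

Now let an orbit enter at $(a,s)$, with $a=\Lambda^{-m}re^{i\theta}$. After $m$ bounces it is at
$$(-1)^me^{i\theta}(r,b),\qquad b=\Lambda^{-m}se^{-i\theta}.$$
Its direction has turned through $\theta$ modulo $\pi$, and
$$\sin\theta=\frac{h\Lambda^m}{\mu(a,s)\,r}.\tag{5.1}$$
Near the homoclinic orbit the denominator is close to $\kappa$. This is the law (1.1).

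### 5.3 Prescribing the steps

Let $h$, $m_n$ and $\Delta_n$ be as in Theorem 2. Then $\sin\Delta_n$ takes finitely many values in $(0,1)$, independent of $M$.

Choose small compact intervals $I_n$ centered at $\Delta_n$, of a common length, that avoid $0$, $\pi/2$ and $\pi$. Choose $I_r=[r_0-\delta,r_0+\delta]$, and a compact interval $I_s$ whose interior contains $s(I_r,0)$. Both may be taken arbitrarily short. The values $a(r_0\pm\delta,0)$ have signs $\pm\sigma$, where $\sigma=\pm1$.

For $(r_n,s_n,\theta_n)\in I_r\times I_s\times I_n$, put
$$a_n=\Lambda^{-m_n}r_ne^{i\theta_n},\qquad b_n=\Lambda^{-m_n}s_ne^{-i\theta_n}.$$
These tend to zero uniformly as $M\to\infty$. We define a map on the product of all these boxes by three assignments:

1. The new $s_{n+1}$ is $s(r_n,b_n)$.
2. The new $\theta_n$ is the angle in $I_n$ whose sine is $\kappa\sin\Delta_n/(\mu(a_n,s_n)r_n)$.
3. The new $r_n$ is the point of $I_r$ nearest to $r_n-\sigma\,\Re[a(r_n,b_n)-a_{n+1}]$.

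For small $I_r,I_s$ and large $M$, this is a continuous self-map of a compact convex set in the product topology. By the Schauder–Tychonoff theorem it has a fixed point.

At the ends of $I_r$, the third assignment moves $r_n$ strictly inward. At the fixed point, therefore, $\Re a(r_n,b_n)=\Re a_{n+1}$. The first assignment matches the $s$-coordinates.

By (5.1), the second assignment says that every point $(a_n,s_n)$ has angular momentum $h$. Angular momentum is conserved along the flow and is strictly monotone in $\Im a$. Hence $\Im a(r_n,b_n)=\Im a_{n+1}$ as well. After suitable rotations, the pieces thus join into one exact solution, defined for all time.

Each passage from $(r_n,b_n)$ is uniformly close to a rotated copy of the planar homoclinic orbit. It contains exactly one swing. During that swing, $\vartheta$ is close to the direction $\phi_n$ of $\alpha$ at departure. These directions satisfy
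$$\phi_n-\phi_{n-1}=\theta_n+\chi(r_{n-1},b_{n-1})\pmod\pi,$$
and the last term tends to zero uniformly as $M\to\infty$. We choose the intervals small and then $M$ large. The total error is then less than $\eta$.

For a periodic sequence we apply the same argument to periodic unknowns. This proves Theorem 2. ∎

For Theorem 1, take $c=\Lambda^{-1}$. As $E\to0$ we have $\Lambda\to1$. So for small $E$ and large $K$, the angles in $(0,\pi)$ with sines $\Lambda^{-1},\dots,\Lambda^{-K-1}$ come within $\eta/2$ of every point of $\mathbb R/\pi\mathbb Z$. Replace each prescribed step by such an angle, and apply Theorem 2 with accuracy $\eta/2$. ∎

### 5.4 Scope of the results

For the exact equations, the step cannot be a function of conserved quantities on any sufficiently small energy level, since a single motion can perform different steps. The motions found here have very small angular momentum and long bouncing phases. They do not conflict with the close agreement between exact and averaged solutions that Holm and Lynch observed farther from the separatrix.

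The proof gives no numerical value for the energy threshold and no asymptotic formula for the splitting. It concerns the cubic equations (2.1). The untruncated elastic pendulum leads to a different series, and would need its own version of §4.
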